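\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cMBW}{\mathcal{M}_{\mathsf{BW}}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\CSP}{\mathsf{CSP}}

\title{A short proof that the height 1 metaquestions are hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{constraint satisfaction problem} $\CSP(\bbH)$ asks whether an input structure maps homomorphically to a fixed finite structure $\bbH$. Its complexity is governed by the identities that the polymorphisms of $\bbH$ satisfy. Chen and Larose proved that, for every non-trivial, consistent, finite set of height~1 identities, it is NP-complete to decide whether a given structure has polymorphisms satisfying them, even if all relations are at most binary. This article gives a short proof of their theorem by a reduction from the clique problem. The idea is to evaluate an $m$-ary polymorphism on copies of the tuple $(1,\dots,m)$: the values either form a clique or name a coordinate onto which the polymorphism projects. The proof uses no cores, no primitive positive definitions and no prior knowledge of the polymorphisms of any structure.
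\end{abstract}

\maketitle

\section{Introduction}

In the \emph{constraint satisfaction problem (CSP)}, one seeks values for a collection of variables that meet a list of local requirements. Equivalently, one seeks a homomorphism between two finite relational structures. Holding the target structure $\bbH$ fixed gives a problem $\CSP(\bbH)$; graph $3$-colouring and the solvability of linear systems over a finite field are familiar examples.

The algebraic approach~\cite{BJK} studies $\CSP(\bbH)$ through the \emph{polymorphisms} of $\bbH$, the operations that preserve its relations. Identities of \emph{height 1}, which have exactly one operation symbol on each side, play a central role~\cite{BOP}. Finite sets of such identities describe both the tractable problems $\CSP(\bbH)$, assuming $\mathrm{P}\neq\mathrm{NP}$, and the problems of bounded width (see Section~\ref{sect:known}). To apply these results to a given structure, one has to decide whether it has polymorphisms satisfying the identities. This decision problem is called a \emph{metaquestion}.

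Chen and Larose~\cite[Theorem 6.2]{CL} proved that the metaquestion is NP-complete for every non-trivial, consistent, finite set of height~1 identities. In particular, they showed that recognising bounded width is NP-complete, which settled a question of Barto~\cite{Barto}. Their proof has four ingredients. They attach to each connected graph a structure, and show by analysing its endomorphisms that it is a core exactly when the graph is not $3$-colourable. They define a triangle in this structure, using constants and a gadget going back to Feder~\cite{Feder}. They invoke the theorem that the idempotent polymorphisms of the triangle are projections. Finally, they transfer identities between a structure and idempotent polymorphisms of its core. Later, Kolmogorov~\cite{Kolmogorov} obtained exponential upper and conditional lower bounds for the valued metaquestion, and Bodirsky and Wei{\ss}~\cite{BW} observed that the proof in~\cite{CL} also gives hardness of a promise version.

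This article proves the theorem of Chen and Larose, in full generality, without any of these four ingredients. Its contents are as follows.
\begin{itemize}
\item We give a reduction from the clique problem, whose analysis consists of two direct evaluations (Lemma~\ref{lemma:main}). The theorem follows at once (Section~\ref{subsect:generic}). The only outside fact used is that the clique problem is NP-complete.
\item We derive the hardness of the individual metaquestions, including those for bounded width and for quasi-Siggers polymorphisms (Section~\ref{subsect:consequences}).
\item We note that the same reduction covers the promise version, and conditions of unbounded arity (Section~\ref{sect:discussion}).
\end{itemize}

Several ideas are borrowed. As in~\cite{CL}, each variable of the input problem gets its own copy of the domain and each constraint its own relation, so that a solution collapses every relation to one tuple. This device is also the \emph{lifted language} of Kolmogorov, Rol\'inek and Takhanov~\cite{KRT}. That height~1 identities survive composition with a unary map is basic to~\cite{BOP}. It is folklore that an $m$-ary operation commuting with all self-maps of a set of size at least $m$ is a projection, as one sees from its value on $m$ distinct elements. What we add is to place the graphs of these maps inside the same relations as the edges of the input graph. A single evaluation then yields either a solution or a projection.

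\section{Definitions, Notation and Terminology}

We write $[n]=\{1,\dots,n\}$. A \emph{relational structure} $\bbH$ consists of a finite non-empty set $H$ and a finite list of relations on $H$, its \emph{basic relations}. It is \emph{at most binary} if none of them has arity above $2$. When a structure is the input of a problem, its elements and the tuples of its relations are listed explicitly, and the number of relations is not bounded in advance.

\begin{definition}
Let $m\geq 1$. An operation $f:H^m\to H$ is a \emph{polymorphism} of $\bbH$ if applying $f$ coordinatewise to any $m$ tuples of a basic relation gives a tuple of that relation.
\end{definition}

An operation $f$ is \emph{idempotent} if $f(x,\dots,x)=x$ for all $x$. It is a \emph{projection on} a set $S\subseteq H$ if, for some $i$, we have $f(x_1,\dots,x_m)=x_i$ for all $x_1,\dots,x_m\in S$.

A \emph{strong linear Maltsev condition of height 1} is a finite set $\cM$ of identities
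\[ f(x_1,\dots,x_m)\approx g(y_1,\dots,y_{m'}), \]
where $f,g$ are operation symbols and the $x_i,y_j$ are variables; neither the symbols nor the variables need be distinct. Operations on a set, one for each symbol, \emph{satisfy} $\cM$ if every identity holds under every assignment of the variables. A structure \emph{satisfies} $\cM$ if it has polymorphisms that do.

\begin{definition}[\cite{CL}]
The condition $\cM$ is \emph{non-trivial} if it cannot be satisfied by projections on a set with two or more elements. It is \emph{consistent} if every finite non-empty set carries idempotent operations satisfying it.
\end{definition}

Here are the conditions that appear in the applications. An operation of arity $\ell\geq2$ is \emph{cyclic} if it is invariant under cyclic shifts of its arguments, \emph{symmetric} if it is invariant under all permutations of them, and \emph{totally symmetric} if its value depends only on the set of its arguments. The \emph{quasi-Siggers}, \emph{quasi-Maltsev} and \emph{quasi-near-unanimity} operations are defined, respectively, by
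\begin{gather*}
f(a,r,e,a)\approx f(r,a,r,e),\\
f(x,y,y)\approx f(y,y,x)\approx f(x,x,x),\\
f(y,x,\dots,x)\approx f(x,y,x,\dots,x)\approx\dots\approx f(x,\dots,x,y)\approx f(x,\dots,x),
\end{gather*}
where in the last line the arity is at least $3$. Finally, $\cMBW$ is the condition
\begin{multline*}
v(y,x,x)\approx v(x,y,x)\approx v(x,x,y)\\
\approx w(y,x,x,x)\approx w(x,y,x,x)\approx w(x,x,y,x)\approx w(x,x,x,y).
\end{multline*}

\section{Known Results}\label{sect:known}

A \emph{graph} $\bbG=(V,E)$ is a finite set $V$ with a symmetric, irreflexive relation $E$. A \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices.

\begin{theorem}[\cite{Karp}]\label{thm:clique}
Given a graph $\bbG=(V,E)$ and an integer $k$ with $2\leq k\leq |V|$, it is NP-complete to decide whether $\bbG$ has a $k$-clique.
\end{theorem}

The next statement serves only to interpret the corollaries; the proof of the main theorem does not use it. Recall that $\CSP(\bbH)$ has \emph{bounded width} if it is solved by checking local consistency on sets of variables of bounded size, and has \emph{width 1} if it is solved by arc consistency.

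\begin{theorem}\label{thm:known}
Let $\bbH$ be a relational structure.
\begin{enumerate}
\item If $\bbH$ has a quasi-Siggers polymorphism, then $\CSP(\bbH)$ is in P; otherwise it is NP-complete \cite{BJK,Siggers,KMM,Bulatov,Zhuk}.
\item $\CSP(\bbH)$ has bounded width if and only if $\bbH$ satisfies $\cMBW$ \cite{BK,KKVW}.
\item $\CSP(\bbH)$ has width 1 if and only if $\bbH$ has totally symmetric polymorphisms of all arities \cite{FV,DP}.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are often stated for cores and idempotent operations. The forms above are equivalent, since passing to the core changes neither the CSP nor the height~1 conditions satisfied~\cite{BOP}, and a polymorphism $f$ of a core becomes idempotent when composed with the inverse of the automorphism $x\mapsto f(x,\dots,x)$.

\section{Complexity hardness results}

\subsection{The generic NP-hardness theorem}\label{subsect:generic}

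Our goal is the following result.

\begin{theorem}[Chen and Larose]\label{thm:main}
Fix a strong linear Maltsev condition $\cM$ of height~1 that is non-trivial and consistent. Then it is NP-complete to decide whether a given relational structure satisfies $\cM$, and this remains true for at most binary structures.
\end{theorem}

The reduction is described by the next lemma.

\begin{lemma}\label{lemma:main}
Fix $n\geq2$. From a graph $\bbG=(V,E)$ and an integer $2\leq k\leq|V|$, one can compute in polynomial time a structure $\bbB$ with binary relations, and an $n$-element set $S\subseteq B$, such that the following hold.
\begin{enumerate}
\item If $\bbG$ has a $k$-clique, then there is a map $r:B\to B$ such that $g(r(x_1),\dots,r(x_m))$ is a polymorphism of $\bbB$ for every idempotent operation $g$ on $B$.
\item If $\bbG$ has no $k$-clique, then every polymorphism of $\bbB$ of arity at most $n$ is a projection on $S$.
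\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $V$ is disjoint from $[n]$. The universe $B=(V\cup[n])\times[k]$ consists of $k$ copies of $V\cup[n]$, and we write $a_p$ for $(a,p)$. For all distinct $p,q\in[k]$ and every map $\alpha:[m]\to[n]$ with $m\in[n]$, the structure $\bbB$ has the basic relation
\[ R^\alpha_{pq}=\{(u_p,v_q):(u,v)\in E\}\ \cup\ \{(j_p,\alpha(j)_q):j\in[m]\}. \]
As $n$ is fixed, there are $O(k^2)$ relations, and $\bbB$ is computable in polynomial time. Let $S=\{1_2,\dots,n_2\}$ be the second copy of $[n]$.

\medskip
(1) Let $c(1),\dots,c(k)$ be a clique, and let $r$ send the whole $p$-th copy to $c(p)_p$. Then $r$ sends every pair of $R^\alpha_{pq}$ to the single pair $(c(p)_p,c(q)_q)$, which belongs to $R^\alpha_{pq}$. Since $g$ is idempotent, $g(r(x_1),\dots,r(x_m))$ sends any $m$ pairs of $R^\alpha_{pq}$ to that same pair.

\medskip
(2) Let $f$ be a polymorphism of arity $m\leq n$. For $p\neq q$ and $\alpha:[m]\to[n]$, applying $f$ to the $m$ pairs $(j_p,\alpha(j)_q)$ gives
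\begin{equation}\label{eq:key}
\bigl(f(1_p,\dots,m_p),\ f(\alpha(1)_q,\dots,\alpha(m)_q)\bigr)\in R^\alpha_{pq}. \tag{$*$}
\end{equation}

First take $\alpha(j)=j$. By~\eqref{eq:key}, we can write $f(1_p,\dots,m_p)=c(p)_p$ for each $p$, and for $p\neq q$ the pair $(c(p),c(q))$ either lies in $E$ or is $(i,i)$ for some $i\in[m]$. If $c(1)$ were a vertex, then all the $c(p)$ would be vertices, and they would form a $k$-clique. Hence $c(1)$ is a number $i\in[m]$.

Now take $p=1$, $q=2$ and any $\alpha:[m]\to[n]$. The only pair of $R^\alpha_{12}$ that begins with $i_1$ is $(i_1,\alpha(i)_2)$, so~\eqref{eq:key} says that
\[ f(\alpha(1)_2,\dots,\alpha(m)_2)=\alpha(i)_2 . \]
Thus $f$ is the $i$-th projection on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is in NP: as $\cM$ is fixed, tables for its operations have polynomial size, and one can check in polynomial time that they are polymorphisms and satisfy the identities.

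For hardness, choose $n\geq2$ at least as large as every arity in $\cM$, and let $\bbB$ be obtained from $(\bbG,k)$ by Lemma~\ref{lemma:main}. By Theorem~\ref{thm:clique}, it suffices to show that $\bbB$ satisfies $\cM$ if and only if $\bbG$ has a $k$-clique.

Suppose that $\bbG$ has a $k$-clique. By consistency, some idempotent operations on $B$ satisfy $\cM$. Replace each such operation $g$ by the polymorphism $g(r(x_1),\dots,r(x_m))$. Every identity still holds: since it has height~1, we have merely substituted $r(x)$ for each variable $x$ on both sides. So $\bbB$ satisfies $\cM$.

Suppose that $\bbG$ has no $k$-clique. Polymorphisms satisfying $\cM$ would restrict to projections on $S$ satisfying $\cM$, contrary to non-triviality. So $\bbB$ does not satisfy $\cM$.
\end{proof}

\subsection{Consequences}\label{subsect:consequences}

We now recover the applications of the theorem given in~\cite{CL}.

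\begin{example}\label{example}
For each fixed arity, all the conditions listed at the end of Section~2 are non-trivial and consistent. They are non-trivial because, for each argument position, some identity has different variables in that position on its two sides (for $\cMBW$, consider the identities involving only $v$). For consistency, identify the given finite set with $\{0,\dots,d-1\}$. The operation $x-y+z \bmod d$ is quasi-Maltsev. For quasi-near-unanimity, return the value that fills all but at most one of the positions if there is such a value, and the first argument otherwise. In the remaining conditions the two sides of each identity contain the same variables, so we can interpret every symbol as the maximum. All these operations are idempotent.
\end{example}

\begin{corollary}
Each of the following properties of a given at most binary structure $\bbH$ is NP-complete to decide:
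\begin{enumerate}
\item $\CSP(\bbH)$ has bounded width;
\item $\bbH$ has a quasi-Siggers polymorphism (if $\mathrm{P}\neq\mathrm{NP}$, this says that $\CSP(\bbH)$ is in P);
\item $\bbH$ has a quasi-Maltsev polymorphism;
\item $\bbH$ has an $\ell$-ary polymorphism of a specified one of the following kinds: cyclic, symmetric or totally symmetric (for fixed $\ell\geq2$), or quasi-near-unanimity (for fixed $\ell\geq3$).
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main}, Example~\ref{example} and Theorem~\ref{thm:known}.
\end{proof}

\begin{corollary}
It is NP-hard to decide whether $\CSP(\bbH)$ has width 1, and whether $\bbH$ has symmetric polymorphisms of all arities.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lemma:main} with $n=2$, and order $B$ linearly. If there is a $k$-clique, then $\max(r(x_1),\dots,r(x_m))$ is a totally symmetric polymorphism for every $m$. If there is none, then $\bbB$ has no symmetric binary polymorphism. Now use Theorem~\ref{thm:known}(3).
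\end{proof}

\section{Discussion}\label{sect:discussion}

The construction in~\cite{CL} yields two strengthenings of Theorem~\ref{thm:main}, and both can be recovered from ours.

The first is the promise version of Bodirsky and Wei{\ss}~\cite{BW}. Let $\cM_1$ and $\cM_2$ be strong linear Maltsev conditions of height~1, where $\cM_1$ is consistent, $\cM_2$ is non-trivial, and $\cM_1$ implies $\cM_2$. Then it is NP-hard to distinguish the structures that satisfy $\cM_1$ from those that fail $\cM_2$. The proof of Theorem~\ref{thm:main} shows this as it stands, because its first case uses only consistency and its second only non-triviality.

The second is that one reduction serves for all conditions at once. Our structure depends on $\cM$ through the number $n$, which is what makes the proof of Lemma~\ref{lemma:main}(2) immediate. The dependence can be removed by the standard argument that an ultrafilter on a finite set is principal.

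\begin{prop}
Let $\bbB$ and $S$ be as in the proof of Lemma~\ref{lemma:main}, with $n=3$. If $\bbG$ has no $k$-clique, then every polymorphism of $\bbB$, of any arity, is a projection on $S$.
\end{prop}

\begin{proof}
Let $f$ be an $m$-ary polymorphism. For $s:[m]\to[3]$ and $\alpha:[3]\to[3]$, apply $f$ to the pairs $(s(j)_p,\alpha(s(j))_q)\in R^\alpha_{pq}$. When $\alpha$ is the identity, the absence of a clique shows, as before, that
\[ f(s(1)_p,\dots,s(m)_p)=h(s)_p \]
for a number $h(s)\in[3]$ that does not depend on $p$. General $\alpha$ then gives $h(\alpha\circ s)=\alpha(h(s))$.

For $X\subseteq[m]$, let $s_X$ take the value $1$ on $X$ and $2$ elsewhere. Put $\mu(X)=1$ if $h(s_X)=1$, and $\mu(X)=0$ otherwise. Taking the map $\alpha$ that sends $a$ to $1$ and the other two numbers to $2$, we see that
\[ \mu(s^{-1}(a))=1\iff h(s)=a. \]
Hence $\mu(X)+\mu(Y)+\mu(Z)=1$ for every partition of $[m]$ into three possibly empty parts. The partition $([m],\emptyset,\emptyset)$ gives $\mu(\emptyset)=0$ and $\mu([m])=1$. Comparing $(X,Y,Z)$ with $(X\cup Y,\emptyset,Z)$ shows that $\mu$ is additive. So there is an $i\in[m]$ such that $\mu(X)=1$ exactly when $i\in X$, and then $h(s)=s(i)$ for all $s$.
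\end{proof}

\section{Open issues}

We close with two matters that the reduction does not address.
\begin{itemize}
\item The polymorphisms in Lemma~\ref{lemma:main}(1) are not idempotent, so the argument says nothing about idempotent conditions. What is the complexity of detecting an idempotent quasi-Siggers polymorphism? This question from~\cite{CL} is listed as open in~\cite{BW}.
\item As in~\cite{CL}, the number of basic relations grows with the input. Is there an equally short hardness proof when the input structure is required to be a digraph?
\end{itemize}

\end{document}
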